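\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$\alpha$-Analyticity Properties]{$\alpha$-Analyticity Properties\\ of the Symmetric $\alpha$-Stable Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the symmetric $\alpha$-stable process killed on leaving a domain $D\subset\bR^d$ of finite measure. DeBlassie and M\'endez-Hern\'andez proved that its eigenvalues are continuous in $\alpha$ when $D$ is bounded and Lipschitz. We show that the eigenvalues and eigenfunctions, suitably labelled, are in fact real analytic in $\alpha$, up to and including $\alpha=2$. The Lipschitz condition is the exact threshold: for every weaker modulus of continuity of the boundary there is a domain whose first eigenvalue is not analytic. On H\"older domains the first eigenvalue is still $C^\infty$. For arbitrary $D$ we give a necessary and sufficient condition for continuity, and we show that for $d\ge2$ the possible sets of discontinuities of the first eigenvalue are exactly the countable subsets of $(0,2]$.
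\end{abstract}
\maketitle

\section{Introduction}

Let $X_t$ be the rotation invariant stable process in $\bR^d$ of index $\alpha\in(0,2]$, normalized by $E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. Let $D$ be an open set of finite Lebesgue measure. With $\hat u$ the unitary Fourier transform, put
\[
\cE_\alpha(u,v)=\int_{\bR^d}|\xi|^\alpha\,\hat u(\xi)\,\ovl{\hat v(\xi)}\,d\xi,\qquad \cE_\alpha(u)=\cE_\alpha(u,u),
\]
and let $\cF_\alpha=\cF_\alpha(D)$ be the closure of $C_c^\infty(D)$ in the Sobolev space $H^{\alpha/2}(\bR^d)$. The form $(\cE_\alpha,\cF_\alpha)$ defines a positive self-adjoint operator $H_\alpha$ on $L^2(D)$, and $-H_\alpha$ generates the process killed outside $D$. The definition of $H_\alpha$ makes sense for every $\alpha>0$, and we use it in that range. We denote the eigenvalues by
\[
0<\lambda_1^\alpha(D)\le\lambda_2^\alpha(D)\le\cdots.
\]
If $D$ is a domain and $\alpha\le2$, then $\lambda_1^\alpha$ is simple and has a positive normalized eigenfunction $\varphi_1^\alpha$.

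R. D. DeBlassie and P. J. M\'endez-Hern\'andez \cite{DM} studied these objects as functions of $\alpha\in(0,2)$. They proved that $[\lambda_i^\alpha]^{1/\alpha}$ is nondecreasing and that $\lambda_i^\alpha$ is right continuous for every domain of finite measure. For bounded Lipschitz domains they proved that $\lambda_i^\alpha$ is continuous, and that $\varphi_1^\alpha$ is continuous in the sup norm. Z.-Q. Chen and R. Song \cite{CS1,CS2} obtained comparison and continuity theorems for more general subordinate processes. The limit $\alpha\to2$ was treated by L. Brasco, E. Parini and M. Squassina \cite{BPS}, and the first order expansion at $\alpha=0$ was found in \cite{CW,FJW}.

Higher regularity is known for the solution $H_\alpha^{-1}f$ of the Poisson problem on smooth domains. S. Jarohs, A. Salda\~na and T. Weth \cite{JSW} showed that it is $C^1$ in $\alpha\in(0,2)$, with values in $L^\infty$, if $D$ is $C^2$ and $f$ is H\"older continuous. They asked about $\alpha\ge2$, and returned to $\alpha=2$ in \cite{JSW2}. O. Burkovska and M. Gunzburger \cite{BG} obtained $C^\infty$ dependence on $\alpha\in(0,2)$ from the regularity theory for $C^\infty$ domains. We know of no earlier proof of analyticity on a general class of domains, even smooth ones. The difficulty is that the form domain changes with $\alpha$ and that $|\xi|^\alpha$ is not sectorial for nonreal $\alpha$. Thus Kato's theory of analytic families of forms does not apply directly.

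In this article we determine how the regularity in $\alpha$ depends on the regularity of $\partial D$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $D\subset\bR^d$ be a bounded Lipschitz domain and $I=(0,\infty)$.
\begin{itemize}
\item[(a)] The map $\alpha\mapsto H_\alpha^{-1}$ is real analytic on $I$ in the operator norm.
\item[(b)] There are real analytic maps $\nu_j:I\to(0,\infty)$ and $\psi_j:I\to L^2(D)$, $j\ge1$, such that for each $\alpha\in I$ the functions $\psi_j(\alpha)$ form a real orthonormal basis and $H_\alpha\psi_j(\alpha)=\nu_j(\alpha)\psi_j(\alpha)$. Each $\lambda_i^\alpha$ is analytic off a discrete subset of $I$.
\item[(c)] On $(0,2]$ each $\psi_j$ is real analytic in the sup norm. In particular $\lambda_1^\alpha$ and $\varphi_1^\alpha\in C(\ovl D)$ are real analytic on $(0,2]$.
\end{itemize}
\end{theorem}

As a consequence, if all Dirichlet eigenvalues of $-\Delta$ on $D$ are simple, then no two $\nu_j$ are identical. So $H_\alpha$ has simple spectrum for all but countably many $\alpha$.

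We will obtain Theorem \ref{thm1} from a more general result. Let $\delta(x)=\dist(x,D^c)$. We say the \emph{Hardy inequality of order $\alpha$} holds if
\begin{equation}\label{hardy}
\int_D|u|^2\delta^{-\alpha}\,dx\le C\,\cE_\alpha(u),\qquad u\in C_c^\infty(D).
\end{equation}
For $0<\gamma\le d$ we call $D^c$ \emph{$\gamma$-thick} if there is a constant $A$ such that, for all $p\in\partial D$ and $r>0$, the set $\ovl B(p,r)\setminus D$ carries a probability measure $\mu$ with
\begin{equation}\label{thick}
\mu(B(y,t))\le A\,(t/r)^\gamma,\qquad y\in\bR^d,\ t>0.
\end{equation}
Since $D$ has finite measure, only small $r$ need to be checked. For $\gamma=d$ the condition means that $|B(p,r)\setminus D|\ge cr^d$. This holds for bounded Lipschitz domains and for many fractal ones.

\begin{theorem}\label{thm2}
Let $D$ be a domain of finite measure.
\begin{itemize}
\item[(i)] If the Hardy inequality of order $\alpha_0>0$ holds, then (a) and (b) of Theorem \ref{thm1} hold on an open interval $I$ containing $\alpha_0$.
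\item[(ii)] If $D^c$ is $\gamma$-thick with $\gamma>d-2$, they hold on an open interval containing $(d-\gamma,2]$.
\item[(iii)] If $D^c$ is $d$-thick, all conclusions of Theorem \ref{thm1} hold.
\end{itemize}
\end{theorem}

The range in (ii) cannot be enlarged. A planar disc with a radius removed has $1$-thick complement. Its first eigenvalue equals that of the disc for $\alpha\le1$ and is larger for $\alpha>1$, so it is not analytic at $\alpha=1$.

Theorem \ref{thm1} has a converse. By a \emph{modulus} we mean a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A bounded domain has \emph{continuous boundary} if, locally and after a rigid motion, it is the region above the graph of a continuous function $g$. It is of \emph{class $C^\omega$} if moreover $|g(x)-g(y)|\le C\omega(|x-y|)$.

\begin{theorem}\label{thm3}
Let $d\ge2$ and let $\omega$ be a modulus. Then $\lambda_1^\alpha(D)$ is real analytic on $(0,2)$ for every bounded domain $D\subset\bR^d$ of class $C^\omega$ if and only if $\omega(t)=O(t)$ as $t\to0$.
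\end{theorem}

Below the Lipschitz class we have the following.

\begin{theorem}\label{thm4}
{\rm(i)} If $D$ is a bounded domain of class $C^\omega$ with $\omega(t)=t^\vartheta$, $0<\vartheta\le1$, then $H_\alpha^{-1}$ is $C^\infty$ in $\alpha\in(0,\infty)$ in the operator norm. In particular $\lambda_1^\alpha$ is $C^\infty$ on $(0,2]$.

{\rm(ii)} For $d\ge2$ and any modulus $\omega$, there is a bounded domain with continuous boundary such that
\[
\limsup_{h\downarrow0}\frac{\lambda_1^{1+h}-\lambda_1^1}{\omega(h)}=\infty.
\]
\end{theorem}

Finally, we settle the question of left continuity, which \cite{DM} leaves open for general domains. Put
\[
\cF_{\alpha-}(D)=H^{\alpha/2}(\bR^d)\cap\bigcap_{0<\beta<\alpha}\cF_\beta(D).
\]

\begin{theorem}\label{thm5}
Let $D$ be a domain of finite measure and $\alpha\in(0,2]$. As $\beta\uparrow\alpha$, $\lambda_i^\beta$ converges to the $i$-th eigenvalue of the form $\cE_\alpha$ on $\cF_{\alpha-}$. Regarding the eigenvalues as functions on $(0,2]$, the following are equivalent:
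\begin{itemize}
\item[(i)] the first eigenvalue is continuous at $\alpha$;
\item[(ii)] every eigenvalue is continuous at $\alpha$;
\item[(iii)] $\cF_{\alpha-}(D)=\cF_\alpha(D)$.
\end{itemize}
They hold for all $\alpha$ if $D$ is bounded with continuous boundary.
\end{theorem}

\begin{theorem}\label{thm6}
Let $d\ge2$. A set $S\subset(0,2]$ is the set of discontinuities of $\alpha\mapsto\lambda_1^\alpha(D)$ on $(0,2]$ for some bounded domain $D\subset\bR^d$ if and only if $S$ is at most countable.
\end{theorem}

The last two theorems have a precedent in the dependence on $p$ of the eigenvalues of the $p$-Laplacian. There P. Lindqvist \cite{Li} found a discontinuity caused by a Cantor set, and M. Degiovanni and M. Marzocchi \cite{DeM} characterized continuity by an equality of Sobolev spaces. We do not have a counterpart of Theorem \ref{thm5} that characterizes analyticity for an individual domain.

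Section 2 contains Hardy inequalities and a decay estimate for eigenfunctions. In section 3 we prove Theorems \ref{thm1} and \ref{thm2} by conjugating $H_\alpha$ with powers of a fixed operator. Theorem \ref{thm3} is proved in section 4 by a category argument, and Theorem \ref{thm4} in section 5. Section 6 deals with arbitrary domains.

\section{Preliminary results}

Functions on $D$ are extended by zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2$, and $H^s$ for $H^s(\bR^d)$. We use the following standard facts.

Because $|D|<\infty$, the embedding $\cF_\alpha\subset L^2(D)$ is compact. Also $\cE_\alpha^{1/2}$ is equivalent on $\cF_\alpha$ to the norm of $H^{\alpha/2}$, locally uniformly in $\alpha$. If $\alpha<\beta$, then $\cF_\beta\subset\cF_\alpha$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\cE_\alpha(u)^{1/\alpha}\le\cE_\beta(u)^{1/\beta}\quad\text{when }\|u\|_2=1.
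\end{equation}
If $D$ is bounded with continuous boundary, then for all $\alpha>0$
\begin{equation}\label{dense}
\cF_\alpha(D)=\{u\in H^{\alpha/2}:u=0\text{ a.e. on }D^c\};
\end{equation}
see \cite[Theorem 3.29]{Mc}. For $\alpha<2$,
\[
\cE_\alpha(u)=A_{d,\alpha}\iint\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy,
\]
with $A_{d,\alpha}$ positive and continuous in $\alpha$.

For $\alpha\le2$, a function in $H^{\alpha/2}$ belongs to $\cF_\alpha(D)$ exactly when its quasi continuous version vanishes on $D^c$ outside an $\alpha$-polar set \cite[Theorem 4.4.3]{FOT}. Points are $\alpha$-polar if $\alpha\le d$. If $\alpha<d$, sets of finite $(d-\alpha)$-dimensional Hausdorff measure are $\alpha$-polar. A compact set is not $\alpha$-polar if it carries a probability measure of finite energy for the kernel $|x|^{\alpha-d}$, or $\log(1/|x|)$ when $\alpha=d$. See \cite[Chapters 2 and 5]{AH}.

Let $p_t^\alpha$ be the density of $X_t$ under $P_0$. The function $p_1^\alpha(x)$ is positive and jointly continuous in $(\alpha,x)$. For $0<a\le\alpha\le2$, the Fourier transform gives
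\begin{equation}\label{dens}
\|p_1^\alpha\|_\infty+\|p_1^\alpha\|_2+\|\nabla p_1^\alpha\|_2+E_0|X_1|^{a/2}\le C(d,a).
\end{equation}
Let $\tau=\inf\{t\ge0:X_t\notin D\}$. A normalized eigenfunction $u$ with eigenvalue $\lambda$ has a version, continuous in $D$, such that
\begin{equation}\label{eig}
u(x)=e^{\lambda t}E_x[u(X_t);\tau>t],\qquad \|u\|_\infty\le e^\lambda\|p_1^\alpha\|_2.
\end{equation}

The next two lemmas are known in substance \cite{An,Le,Wa,EHV}. We prove them in the form we need.

\begin{lemma}\label{poinc}
Let $0<\gamma\le d$ and $d-\gamma<\beta<2$. Let $\mu$ be a probability measure on $\ovl B(p,r)$ satisfying \eqref{thick}, with $\mu(D)=0$. Put $B=B(p,2r)$. Then for $u\in\cF_\beta(D)$,
\[
\int_B|u|^2\,dx\le C(d,\beta,\gamma,A)\,r^\beta\int_B\int_B\frac{|u(x)-u(y)|^2}{|x-y|^{d+\beta}}\,dx\,dy.
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $u\in C_c^\infty(D)$. Call the double integral $[u]^2$, and let $b$ be the mean of $u$ on $B$. Then $\int_B|u-b|^2\le C[u]^2$. Hence, for a fixed $\chi\in C_c^\infty(B)$ equal to $1$ on $\ovl B(p,1)$, we have $\|\chi(u-b)\|_{H^{\beta/2}}\le C[u]$.

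The Bessel kernel of order $\beta$ is at most $C|x|^{-\gamma'}$ for some $\gamma'<\gamma$. So \eqref{thick} gives $\|\mu\|_{H^{-\beta/2}}\le C$. Since $u=0$ $\mu$-a.e.,
\[
|b|=\Big|\int\chi(u-b)\,d\mu\Big|\le C[u].\qedhere
\]
\end{proof}

\begin{lemma}\label{hardylem}
If $D^c$ is $\gamma$-thick, then \eqref{hardy} holds for $d-\gamma<\alpha\le2$. If $\gamma=d$, it holds for all $\alpha>0$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $d-\gamma<\beta<\min\{\alpha,2\}$. Let $\{p_j\}$ be a maximal $r$-separated subset of $\partial D$. The balls $B(p_j,2r)$ have bounded overlap and cover $D\cap\{\delta<r\}$. By Lemma \ref{poinc},
\[
\int_{\{\delta<r\}}|u|^2\le Cr^\beta\iint_{|x-y|<4r}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\beta}}\,dx\,dy.
\]
If $\alpha<2$, multiply by $r^{-\alpha-1}$ and integrate over $r>0$ to get \eqref{hardy}.

The double integral in Lemma \ref{poinc} is at most $Cr^{2-\beta}\int_B|\nabla u|^2$. So for Lipschitz $u$ with compact support in $D$ we also have $\int_{\{\delta<r\}}|u|^2\le Cr^2\int_{\{\delta<2r\}}|\nabla u|^2$. Integrating against $r^{-3-\vp}\,dr$, with $\vp>0$, gives
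\begin{equation}\label{wan}
\int|u|^2\delta^{-2-\vp}\le\frac{C(2+\vp)2^\vp}{\vp}\int|\nabla u|^2\delta^{-\vp}.
\end{equation}
Following Wannebo \cite{Wa}, apply this to $u\delta^{\vp/2}$. For $\vp\le1$ the result is
\[
\int|u|^2\delta^{-2}\le \frac C\vp\int|\nabla u|^2+C\vp\int|u|^2\delta^{-2},
\]
and a small $\vp$ gives the case $\alpha=2$. Finally, \eqref{wan} shows that the Hardy inequality of order $\vp$, applied to $\nabla u$, implies that of order $2+\vp$. This proves the last assertion.
\end{proof}

In the following estimate it matters that the exponent is linear in $q$.

\begin{lemma}\label{decay}
Let $0<a\le\alpha\le2$, and let $u$ be a normalized eigenfunction of $H_\alpha$ with eigenvalue $\lambda\le\Lambda$. Let $F$ be a nonempty closed set and $q\in(0,1]$. Suppose
\[
P_x(\tau\le r^\alpha)\ge q\quad\text{whenever }x\in D\text{ and }\dist(x,F)\le r\le r_0.
\]
Then $|u(x)|\le C\dist(x,F)^{c_*q}$ for $x\in D$, where $c_*\in(0,a/4]$ depends only on $d,a$, and $C$ depends only on $d,a,\Lambda,r_0$.
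\end{lemma}

\begin{proof}
Let $K=\sup_{a\le\alpha\le2}E_0(1+|X_1|)^{a/2}$, $c_*=a/(4K)$ and $\sigma=c_*q$. By Jensen's inequality,
\[
E_0(1+|X_1|)^\sigma\le K^{2\sigma/a}\le1+q/2.
\]
For $\vp>0$ set $M=\sup_x|u(x)|/(\dist(x,F)+\vp)^\sigma$, which is finite. Given $x\in D$, put $r=\dist(x,F)+\vp$, $t=r^\alpha$ and $Z=(X_t-x)/r$. Then $Z$ has the law of $X_1$ under $P_0$, and $|u(X_t)|\le Mr^\sigma(1+|Z|)^\sigma$. If $r\le r_1:=\min\{r_0,1,(q/4\Lambda)^{1/a}\}$, then \eqref{eig} gives
\[
|u(x)|\le e^{\lambda t}Mr^\sigma\,E_x[(1+|Z|)^\sigma;\tau>t]\le e^{q/4}(1-q/2)Mr^\sigma\le e^{-q/4}Mr^\sigma.
\]
Thus $M\le\max\{e^{-q/4}M,\,r_1^{-\sigma}\|u\|_\infty\}$, and so $M\le r_1^{-\sigma}\|u\|_\infty$. Since $r_1^{-c_*q}$ is bounded for $q\in(0,1]$, it remains to let $\vp\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Fix $s_0>0$ and an integer $n>s_0$, and let $T=H_{2n}^{1/(2n)}$. Thus $T^n$ has domain $\cF_{2n}$ and $\|T^nu\|_2^2=\cE_{2n}(u)$. The operator $T$ has discrete spectrum, bounded away from $0$. The space $C_c^\infty(D)$ is a core for $T^n$, hence for $T^s$ when $0\le s\le n$.

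We compare $\|T^su\|_2^2$ with $\cE_{2s}(u)$. Comparisons of this kind for powers of the Dirichlet Laplacian appear in \cite{CS1,MN}.

\begin{lemma}\label{Wlem}
The formula $W(z)f=|\xi|^z\,\widehat{T^{-z}f}$ defines a holomorphic family of contractions from $L^2(D)$ to $L^2(\bR^d)$ on the strip $0<\operatorname{Re}z<n$.
\end{lemma}

\begin{proof}
Let $f$ be a finite combination of eigenfunctions of $T$, and let $g$ be bounded with compact support in $\bR^d\setminus\{0\}$. Then $\langle W(z)f,g\rangle$ is entire and bounded on the strip. On the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=n$ we have $\|W(z)f\|_2=\|f\|_2$. By the three lines theorem, $|\langle W(z)f,g\rangle|\le\|f\|_2\|g\|_2$ on the strip. A uniformly bounded family that is weakly holomorphic on dense subspaces is holomorphic in norm.
\end{proof}

\begin{lemma}\label{Klem}
For $0<s<n$ and $u\in C_c^\infty(D)$,
\[
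\|T^su\|_2^2\le C\,\cE_{2s}(u)+C\int_D|u|^2\delta^{-2s}\,dx.
\]
\end{lemma}

\begin{proof}
Let $K(t)$ be the minimum of $\|u-v\|_2^2+t^{2n}\cE_{2n}(v)$ over $v\in\cF_{2n}$. Expanding in eigenfunctions of $T$ shows that $K(t)=\langle(tT)^{2n}(1+(tT)^{2n})^{-1}u,u\rangle$. Hence
\[
\int_0^\infty K(t)\,t^{-2s-1}\,dt=c\,\|T^su\|_2^2,\qquad c=c(n,s)>0.
\]
Choose $\zeta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$, and let $\zeta_t=t^{-d}\zeta(\cdot/t)$. Take
\[
v=\zeta_t*(u1_{\{\delta>2t\}})=\zeta_t*u-\zeta_t*(u1_{\{\delta\le2t\}}),
\]
which lies in $C_c^\infty(D)$. The multiplier $m$ of convolution with $\zeta$ satisfies $|1-m(\xi)|+|\xi|^n|m(\xi)|\le C\min\{1,|\xi|^n\}$. Therefore
\[
K(t)\le C\int\min\{1,|t\xi|^{2n}\}\,|\hat u|^2\,d\xi+C\int_{\{\delta\le2t\}}|u|^2\,dx.
\]
Now integrate against $t^{-2s-1}\,dt$.
\end{proof}

The next proposition is the key step. It is in the spirit of \v Sne\u\i berg's theorem \cite{Sn} that invertibility is an open condition along an interpolation scale.

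\begin{proposition}\label{key}
Suppose the Hardy inequality of order $2s_0$ holds. Then there is a holomorphic family $N(z)$ of bounded operators on $L^2(D)$, defined in a disc about $s_0$, such that for real $s$ in this disc
\begin{equation}\label{fact}
H_{2s}^{-1}=T^{-s}N(s)T^{-s}.
\end{equation}
Moreover $N(s)\ge1$, the domain of $T^s$ is $\cF_{2s}$, and $\|T^su\|_2^2\le C\cE_{2s}(u)$ with $C$ independent of $s$.
\end{proposition}

\begin{proof}
By Lemma \ref{Wlem}, $M(z)=W(\bar z)^*W(z)$ is holomorphic in the strip. For real $s$ we have $0\le M(s)\le1$ and
\begin{equation}\label{form}
\cE_{2s}(u,v)=\langle M(s)T^su,T^sv\rangle,\qquad u,v\in C_c^\infty(D).
\end{equation}
The set $T^{s_0}C_c^\infty(D)$ is dense in $L^2(D)$. So Lemma \ref{Klem} and \eqref{hardy} give $M(s_0)\ge c>0$. By continuity, $M(z)$ is invertible in a disc about $s_0$, and $M(s)\ge c/2$ for real $s$ in that disc. Put $N(z)=M(z)^{-1}$.

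For such $s$, the norms $\|T^su\|_2$ and $\cE_{2s}(u)^{1/2}$ are equivalent on the common core $C_c^\infty(D)$. Hence the domain of $T^s$ is $\cF_{2s}$, and \eqref{form} holds on it. If $f\in L^2(D)$ and $u=T^{-s}N(s)T^{-s}f$, then \eqref{form} gives $\cE_{2s}(u,v)=\langle f,v\rangle$ for all $v\in\cF_{2s}$. This is \eqref{fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $I$ be an open interval such that every $2s\in I$ lies in one of the discs given by Proposition \ref{key}, after the change of variable $\alpha=2s$. We prove (a) and (b) on $I$. Together with Lemma \ref{hardylem}, this gives (i), (ii) and the $L^2$ part of (iii).

\emph{Step 1: the inverse.} The family $T^{-z}$ is holomorphic in norm for $\operatorname{Re}z>0$. So \eqref{fact} shows that $G(s)=H_{2s}^{-1}$ is a real analytic family of compact self-adjoint operators. This is (a).

We now use Rellich's theorem \cite[II.6.1--2, VII.1.3, VII.3.1]{Ka}. Suppose an isolated eigenvalue of a real analytic self-adjoint family has finite multiplicity $k$ at some parameter. Then for nearby parameters the nearby spectrum is given by $k$ real analytic functions, with real analytic orthonormal eigenvectors. Thus $\lambda_i^\alpha$ is locally an order statistic of finitely many analytic functions. Consequently it is analytic off a discrete set.

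\emph{Step 2: eigenvalues do not escape.} Let $H_{2s}\psi(s)=\nu(s)\psi(s)$, with $\nu,\psi$ analytic and $\|\psi\|_2=1$. Differentiating \eqref{fact} gives
\[
\Big(\frac1\nu\Big)'=\langle G'\psi,\psi\rangle=\langle N'T^{-s}\psi,T^{-s}\psi\rangle-\frac2\nu\langle(\log T)\psi,\psi\rangle.
\]
Since $N\ge1$, we have $\|T^{-s}\psi\|_2^2\le\langle G\psi,\psi\rangle=1/\nu$. Also $\log T$ is bounded below, and by Jensen's inequality
\[
\langle(\log T)\psi,\psi\rangle\le\frac1{2s}\log\|T^s\psi\|_2^2\le\frac1{2s}\log(C\nu).
\]
Hence $|(\log\nu)'|\le C(1+|\log\nu|)$, with $C$ locally bounded on $I$.

\emph{Step 3: global branches.} We argue as in \cite[VII.3.5]{Ka}. Suppose the interval on which $\nu$ is defined ends at an interior point of $I$. By Step 2 and Gronwall's inequality, $\nu$ has a finite positive limit there. By Rellich's theorem and the identity theorem, $\nu$ agrees near that point with one of finitely many analytic eigenvalue functions. So $\nu$ continues past it. Thus every local eigenvalue function continues to all of $I$.

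For such a branch $\nu$, define $P_\nu$ locally as the projection onto the span of those Rellich eigenvectors whose eigenvalue function is identically $\nu$. Off a discrete set this is the eigenprojection for $\nu$. So $P_\nu$ is well defined, real and analytic on $I$. At each point of $I$, the projections of the distinct branches are mutually orthogonal and sum to the identity. Take a real orthonormal basis of the range of $P_\nu$ at one point, and transport it by the linear equation $\psi'=(P_\nu'P_\nu-P_\nu P_\nu')\psi$. This gives an analytic orthonormal basis of the range on all of $I$ \cite[II.6.2]{Ka}, and (b) follows.

\emph{Step 4: the sup norm.} Assume $D^c$ is $d$-thick. Fix $j$ and $J=[a,2]$, and let $u=\psi_j(\alpha)$ and $\lambda=\nu_j(\alpha)$. All constants below are uniform in $\alpha\in J$.

If $\delta(x)\le r$, then $|B(x,2r)\setminus D|\ge cr^d$. So $P_x(X_{r^\alpha}\notin D)\ge q>0$. Lemma \ref{decay} gives $|u|\le C\delta^\sigma$ for some $\sigma\in(0,a/4]$. For $t=r^\alpha\le1$,
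\[
p_t^\alpha*u(x)=e^{-\lambda t}u(x)+E_x[u(X_t);\tau\le t].
\]
On $\{\tau\le t\}$ we have $|u(X_t)|\le C|X_t-X_\tau|^\sigma$. By the strong Markov property and \eqref{dens}, it follows that $\|u-p_t^\alpha*u\|_\infty\le Cr^\sigma$. Also $\|\nabla p_t^\alpha*u\|_\infty\le Cr^{-1-d/2}$. Hence
\[
|u(x)-u(y)|\le Cr^\sigma+Cr^{-1-d/2}|x-y|,\qquad 0<r\le1.
\]
Optimizing in $r$ shows that $\{\psi_j(\alpha):\alpha\in J\}$ is bounded in $C^\theta(\bR^d)$ for some $\theta>0$.

Expand $\psi_j$ on $J$ in Chebyshev polynomials, with coefficients $c_k\in L^2(D)$. Analyticity in $L^2$ gives $\|c_k\|_2\le Ce^{-bk}$ for some $b>0$. Each $c_k$ is an average of the functions $\psi_j(\alpha)$ against a weight bounded by $2$, so $\|c_k\|_{C^\theta}\le C$. Averaging over balls of radius $\rho$ gives
\[
\|c_k\|_\infty\le C\rho^\theta+C\rho^{-d/2}\|c_k\|_2.
\]
Optimizing in $\rho$, we get $\|c_k\|_\infty\le Ce^{-b'k}$ with $b'>0$. So the Chebyshev series converges in the sup norm on a complex neighborhood of $J$.

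Finally, $\lambda_1^\alpha$ is continuous and simple on $(0,2]$, so it coincides there with a single $\nu_j$. Then $\varphi_1^\alpha=\pm\psi_j(\alpha)$, and the sign is constant because $\int\psi_j(\alpha)\,dx$ is continuous and nonzero. This proves (c).
\end{proof}

A bounded Lipschitz domain has $d$-thick complement, so Theorem \ref{thm1} is proved as well.

\section{Proof of Theorem \ref{thm3}}

Let $d\ge2$ and write $x=(x',x_d)$. Let $\cC$ be the set of continuous functions $f$ on $\bR^{d-1}$ that vanish for $|x'|\ge1/2$ and satisfy $\|f\|_\infty<1$. For $f\in\cC$ put
\[
D_f=\{x:|x'|<1,\ f(x')<x_d<2\},\qquad\lambda^\alpha(f)=\lambda_1^\alpha(D_f),
\]
and for small $r>0$ put
\[
f_r(x')=f(x')+(r-|x'|)^+.
\]

\begin{lemma}\label{cont}
For fixed $\alpha$, $\lambda^\alpha(f)$ is continuous in $f\in\cC$ for the sup norm.
\end{lemma}

\begin{proof}
Let $f^k\to f$. Every function in $C_c^\infty(D_f)$ lies in $C_c^\infty(D_{f^k})$ for large $k$, so $\limsup\lambda^\alpha(f^k)\le\lambda^\alpha(f)$. The ground states of the $D_{f^k}$ are bounded in $H^{\alpha/2}$ and precompact in $L^2$. Each limit point vanishes a.e. off $D_f$, so it lies in $\cF_\alpha(D_f)$ by \eqref{dense}. Hence $\liminf\lambda^\alpha(f^k)\ge\lambda^\alpha(f)$.
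\end{proof}

The idea is to perturb $D_f$ at scale $r$ near the edge of a thin wedge. The eigenvalue changes by a power of $r$ whose exponent has nearly a corner at $\alpha=1$. The next lemma shows that uniformly bounded holomorphic functions cannot behave in this way.

\begin{lemma}\label{kink}
Given $\rho,\vp\in(0,1)$, there is $\kappa=\kappa(\rho,\vp,d)>0$ with the following property. Let $0<r<1$, and let $g$ be holomorphic near the disc $|z|\le\rho$, with $|g|\le1$ on the disc and
\[
|g(x)|\le r^{d+\vp x^+},\qquad-\rho\le x\le\rho.
\]
Then $|g(0)|\le r^{d+\kappa}$.
\end{lemma}

\begin{proof}
The function $U(z)=d+\log|g(-z)|/\log(1/r)$ is subharmonic. It satisfies $U\le d$ on the disc and $U(x)\le\vp\min\{x,0\}$ on the real diameter. The function $\Phi(z)=\operatorname{Im}(z\log z)$ is harmonic in the upper half plane, with boundary values $\pi\min\{x,0\}$.

In the upper half disc, $U-(\vp/\pi)\Phi$ is therefore at most a constant times the harmonic measure of the semicircle. That harmonic measure is $O(|z|)$. The same argument applies to $U(\bar z)$. Hence
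\[
U(z)\le\frac\vp\pi|\operatorname{Im}z|\log|z|+C|z|,\qquad0<|z|\le\rho/2,
\]
with $C=C(\rho,d)$. Averaging over $|z|=t$ gives $U(0)\le2\vp\pi^{-2}t\log t+Ct$. For small $t$ the right side is a negative number $-\kappa$.
\end{proof}

\begin{proposition}\label{wedge}
There is $\vp=\vp(d)\in(0,1)$ such that for every $\eta>0$ there is $L\ge1$ with the following property. If $f\in\cC$ and $f(x')=f(0)-L|x_1|$ near $x'=0$, then for all small $r$
\begin{align}
0\le\lambda^\alpha(f_r)-\lambda^\alpha(f)&\le Cr^{d-\alpha+\vp(\alpha-1)^+},\qquad\tfrac12\le\alpha\le\tfrac32,\label{up}\\
\lambda^1(f_r)-\lambda^1(f)&\ge c\,r^{d-1+\eta}.\label{low}
\end{align}
Here $C,c>0$ do not depend on $r$ or $\alpha$.
\end{proposition}

\begin{proof}
Let $D=D_f$, and let $\varphi=\varphi_1^\alpha$ be its ground state. Translate $(0,f(0))$ to the origin. In some ball $B(0,R)$, the set $D^c$ then coincides with the wedge $V_L=\{x_d\le-L|x_1|\}$.

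\emph{Step 1: an upper bound for $\varphi$.} Let $1<\alpha\le3/2$ and $|x|\le r\le R/(2\sqrt d)$. The box
\[
Q=\{|y_1|<r/L,\quad|y_j|<r\text{ for }1<j<d,\quad-2r<y_d<-r\}
\]
lies in $D^c$. Put $U(y)=\int_0^{r^\alpha}P_y(X_t\in Q)\,dt$. Considering $t\ge r^\alpha/2$ gives $U(x)\ge cr^\alpha/L$. The first coordinate of $X_t$ has density at most $Ct^{-1/\alpha}$, so $\sup U\le Cr^\alpha/(L(\alpha-1))$. These two constants depend only on $d$.

By the strong Markov property, $U(x)\le P_x(\tau\le r^\alpha)\sup U$. Thus $P_x(\tau\le r^\alpha)\ge c_1(\alpha-1)$ with $c_1=c_1(d)\in(0,1]$. Apply Lemma \ref{decay} with $F=\{0\}$ and $a=1/2$, and put $\vp=2c_*c_1\le1/4$. Using \eqref{eig} for $\alpha\le1$, we obtain
\begin{equation}\label{phiup}
\varphi(x)\le C|x|^\sigma,\qquad\sigma=\tfrac\vp2(\alpha-1)^+,\quad\tfrac12\le\alpha\le\tfrac32.
\end{equation}

\emph{Step 2: proof of \eqref{up}.} The first inequality is domain monotonicity. For the second, note that $D\setminus D_{f_r}\subset B(0,2Lr)$. Take a smooth cutoff $\chi$ equal to $1$ on this ball, supported in $B(0,4Lr)$, with $|\nabla\chi|\le C/r$. By \eqref{dense}, $v=(1-\chi)\varphi\in\cF_\alpha(D_{f_r})$. Also $\|v\|_2^2\ge1/2$ for small $r$.

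Testing the equation for $\varphi$ with $(1-\chi)^2\varphi$ gives the usual ground state identity
\[
\cE_\alpha(v)-\lambda^\alpha(f)\|v\|_2^2=A_{d,\alpha}\iint\frac{(\chi(x)-\chi(y))^2\varphi(x)\varphi(y)}{|x-y|^{d+\alpha}}\,dx\,dy.
\]
Where the integrand is nonzero, one of $x,y$ lies in $B(0,4Lr)$. So by \eqref{phiup} the right side is at most
\[
Cr^{d+\sigma}\int(r+|h|)^\sigma\min\{1,|h|^2/r^2\}\,\frac{dh}{|h|^{d+\alpha}}\le Cr^{d-\alpha+2\sigma}.
\]
This proves \eqref{up}.

\emph{Step 3: the choice of $L$.} From now on $\alpha=1$. Let $B_t=B(te_d,t/2)$. By scaling, there is $c_0=c_0(d)>0$ such that $P_x(X_M\in B_M)\ge2c_0$ for all $x\in B_1$ and $M\ge1$. Fix $M\ge2$ with $M^{-\eta/2}\le c_0$. Then fix $R'>2M$ so large that the process started in $B_1$ leaves $B(0,R')$ by time $M$ with probability at most $c_0/2$.

As $L\to\infty$, the compact sets $V_L\cap\ovl B(0,R')$ decrease to a subset of a hyperplane. That subset is $1$-polar, so their Riesz capacities tend to $0$. They are at distance at least $1/2$ from $B_1$. Hence the probability of hitting them from $B_1$ is at most a constant times their capacity. Fix $L$ so that this probability is at most $c_0/2$. Note that $L$ depends only on $d$ and $\eta$.

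By scaling, $P_x(X_{Mt}\in B_{Mt},\,\tau>Mt)\ge c_0$ for $x\in B_t$ and $t\le R/R'$. With $\ell(t)=\inf_{B_t}\varphi$, formula \eqref{eig} gives $\ell(t)\ge M^{-\eta/2}\ell(Mt)$ for these $t$. For $R/R'\le t\le MR/R'$, the balls $B_t$ lie in a fixed compact subset of $D$. Iteration therefore yields
\begin{equation}\label{philow}
\ell(t)\ge c\,t^{\eta/2},\qquad t\le R/R'.
\end{equation}

\emph{Step 4: proof of \eqref{low}.} Write the ground state of $D_{f_r}$ as $b\varphi-w$, with $w\perp\varphi$ and $b\ge0$. Then
\[
\lambda^1(f_r)-\lambda^1(f)=\cE_1(w)-\lambda^1(f)\|w\|_2^2\ge\Big(1-\frac{\lambda_1^1(D)}{\lambda_2^1(D)}\Big)\cE_1(w).
\]
By \eqref{up} the left side tends to $0$ with $r$. So $\|w\|_2\to0$, and $b\ge1/2$ for small $r$. The ball $B(\frac r2e_d,\frac r{8L})$ lies in $B_{r/2}$ and misses $D_{f_r}$. On it, $w=b\varphi\ge cr^{\eta/2}$ by \eqref{philow}. Sobolev's inequality now gives
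\[
\cE_1(w)\ge c\|w\|_{L^{2d/(d-1)}}^2\ge c\,r^{d-1+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\omega(t)=O(t)$, apply Theorem \ref{thm1}. Otherwise, concavity gives $\omega(t)/t\to\infty$ as $t\to0$. Let $\mathcal X$ be the Banach space obtained by closing the Lipschitz functions that vanish for $|x'|\ge1/2$ in the norm
\[
\|f\|_\omega=\|f\|_\infty+\sup_{x'\ne y'}\frac{|f(x')-f(y')|}{\omega(|x'-y'|)}.
\]
Let $\mathcal O\subset\cC$ be its open unit ball. For $f\in\mathcal O$, the domain $D_f$ is of class $C^\omega$. Because $\omega(t)/t\to\infty$, we have:
\begin{itemize}
\item[$(*)$] a sequence in $\mathcal X$ with bounded Lipschitz constants that tends to $0$ uniformly also tends to $0$ in $\mathcal X$.
\end{itemize}

For $n\ge2$, let $E_n$ be the set of $f\in\mathcal O$ such that $z\mapsto\lambda^{1+z}(f)$ extends from $(-1/n,1/n)$ to a holomorphic function on $|z|<1/n$ bounded by $n$. If $\lambda^\alpha(f)$ is analytic at $\alpha=1$, then $f$ lies in some $E_n$. By Lemma \ref{cont} and Montel's theorem, $E_n$ is closed in $\mathcal O$. By Baire's theorem, it suffices to show that each $E_n$ has empty interior.

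Suppose some $E_n$ has an interior point $f^0$. We may take $f^0$ Lipschitz. Take $\vp$ from Proposition \ref{wedge}, and $\kappa$ from Lemma \ref{kink} with $\rho=1/(2n)$. Let $L$ correspond to $\eta=\kappa/2$. With $\chi\in C_c^\infty(\bR^{d-1})$ equal to $1$ near $0$, put
\[
f(x')=f^0(x')+\chi(x'/h)\big[f^0(0)-L|x_1|-f^0(x')\big].
\]
By $(*)$, we can fix $h$ so small that $f$ is an interior point of $E_n$. By $(*)$ again, $f_r\in E_n$ for all small $r$. With $C$ as in \eqref{up}, the function
\[
g(z)=\frac{r^{1+z}}{2n+C}\big[\lambda^{1+z}(f_r)-\lambda^{1+z}(f)\big]
\]
satisfies the hypotheses of Lemma \ref{kink}. Thus $g(0)\le r^{d+\kappa}$. But \eqref{low} gives $g(0)\ge c\,r^{d+\kappa/2}$. This is a contradiction for small $r$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $D$ be as in part (i), and write $\alpha=2s$. For $f\in H^{-s}$, let $R_\alpha f$ be the element $u\in\cF_\alpha$ with $\cE_\alpha(u,v)=\langle f,v\rangle$ for all $v\in\cF_\alpha$. We first prove a small gain of regularity. The proof is a variant of the translation method of Savar\'e \cite{Sa}, which was applied to the fractional Laplacian on Lipschitz domains in \cite{BN}.

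\begin{lemma}\label{shift}
For $0<t\le1$,
\[
\|R_\alpha f\|_{H^{s+\vartheta t/5}}\le C\|f\|_{H^{t-s}},
\]
with $C$ locally uniform in $\alpha\in(0,\infty)$.
\end{lemma}

\begin{proof}
The H\"older condition lets us choose finitely many real $\chi_j\in C_c^\infty(\bR^d)$ and vectors $b_j$ with the following properties. First, $\sum\chi_j^2\le1$, with equality near $\ovl D$. Second, for all small $h$,
\[
(\ovl D\cap\operatorname{supp}\chi_j)+\ovl B(h^\vartheta b_j,h)\subset D.
\]
Let $P_j$ be convolution with a standard nonnegative mollifier of radius $h$ centered at $h^\vartheta b_j$. From its multiplier we see that, for all real $k$ and $0\le t\le1$,
\begin{equation}\label{moll}
\|(P_j-1)v\|_{H^{k-t}}\le Ch^{\vartheta t}\|v\|_{H^k},\qquad\|P_jv\|_{H^{k+1}}\le Ch^{-1}\|v\|_{H^k}.
\end{equation}
Define
\[
S=1+\sum\chi_j(P_j-1)\chi_j=\Big(1-\sum\chi_j^2\Big)+\sum\chi_jP_j\chi_j.
\]
By the Cauchy--Schwarz inequality, $S$ is a contraction of $L^2(\bR^d)$. It maps $\cF_\alpha$ into $C_c^\infty(D)$.

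Let $Y=(-\Delta)^{s/2}$. We have
\[
\big||\xi|^s-|\eta|^s\big|\le C(1+|\xi-\eta|)^{s+1}(1+|\eta|)^{s-1}.
\]
So by Young's inequality the commutator $[Y,\chi_j]$ maps $H^{s-1}$ to $L^2$ and $H^s$ to $H^1$. Since
\[
[Y,S]=\sum\big([Y,\chi_j](P_j-1)\chi_j+\chi_j(P_j-1)[Y,\chi_j]\big),
\]
the bounds \eqref{moll} give $\|[Y,S]u\|_2\le Ch^\vartheta\|u\|_{H^s}$. It follows that
\[
\cE_\alpha(Su)\le\cE_\alpha(u)+Ch^\vartheta\|u\|_{H^s}^2.
\]

Now let $\|f\|_{H^{t-s}}=1$ and $u=R_\alpha f$, so that $\|u\|_{H^s}\le C$. Then
\[
\cE_\alpha(Su-u)=\cE_\alpha(Su)-\cE_\alpha(u)-2\operatorname{Re}\langle f,Su-u\rangle\le Ch^{\vartheta t}.
\]
Thus $\|u-Su\|_{H^s}\le Ch^{\vartheta t/2}$, while $\|Su\|_{H^{s+1}}\le Ch^{-1}$. So the part of $u$ with frequencies $|\xi|>h^{-2}$ has $H^s$ norm at most $Ch^{\vartheta t/2}$. Summing over dyadic frequencies gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
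Fix $\alpha_0=2s_0$. Say that a family of operators $R_\alpha$ has property $\mathcal P_k$ if the following holds. For each $t>0$ there is $t'>0$ such that $R_\alpha:H^{t-s_0}\to H^{s_0+t'}$ is $C^k$ in operator norm for $\alpha$ near $\alpha_0$. By Lemma \ref{shift}, our family has the corresponding property with ``uniformly bounded'' in place of ``$C^k$''. Also, for each $t'>0$, the family
\[
L_\alpha=(-\Delta)^{\alpha/2}:H^{s_0+t'}\to H^{t'/2-s_0}
\]
is $C^\infty$ in operator norm near $\alpha_0$.

Let $f\in H^{t-s_0}$, and let $\alpha,\beta$ be close to $\alpha_0$. Then $u=R_\alpha f$ lies in $H^{\beta/2}$ and vanishes off $D$. By \eqref{dense}, $u\in\cF_\beta$. Moreover $L_\beta u=f+(L_\beta-L_\alpha)u$ in $D$. Therefore
\[
R_\beta-R_\alpha=-R_\beta(L_\beta-L_\alpha)R_\alpha\quad\text{on }H^{t-s_0}.
\]
This identity and the uniform bounds give $\mathcal P_0$. Dividing by $\beta-\alpha$ then gives $R_\alpha'=-R_\alpha L_\alpha'R_\alpha$, after $t'$ and the neighborhood of $\alpha_0$ are decreased. Applying $\mathcal P_k$ to the two outer factors shows that $\mathcal P_k$ implies $\mathcal P_{k+1}$.

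Taking $t=s_0$, we see that $H_\alpha^{-1}$ is $C^k$ near $\alpha_0$ for every $k$. Since $\alpha_0$ is arbitrary, it is $C^\infty$. By the Riesz projection formula, simple eigenvalues are then $C^\infty$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(ii)]
We use the notation of section 4, and give $\cC$ the sup norm. For $n\ge1$ let
\[
E_n=\{f\in\cC:\lambda^{1+h}(f)-\lambda^1(f)\le n\,\omega(h)\text{ for }0<h<1/n\}.
\]
This set is closed by Lemma \ref{cont}. By Baire's theorem, it suffices to show that it has empty interior.

Fix $f\in\cC$ and a small $r>0$. The ground state of $D_f$ is unique and positive, so $\lambda^1(f_r)>\lambda^1(f)$. By right continuity \cite{DM}, we can fix $h<1/n$ such that $\beta=1+h$ satisfies
\begin{equation}\label{gap}
\lambda^\beta(f_r)>\lambda^1(f)+n\,\omega(h).
\end{equation}
Let $\Sigma_N=\{x:Nx_1\in\mathbb Z,\ x_d\le f_r(x')\}$ and $\Omega_N=D_f\setminus\Sigma_N$. Since $\Omega_N\supset D_{f_r}$, the ground states $u_N$ of $H_\beta$ on $\Omega_N$ are bounded in $H^{\beta/2}$.

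Let $E$ be a compact subset of $\{f(x')<x_d<f_r(x')\}$. For large $N$, cover $E$ with bounded overlap by balls $B(p,2/N)$ such that the flat disc $\ovl B(p,1/N)\cap\{x_1=p_1\}$ lies in $\Sigma_N$. Lemma \ref{poinc} with $\gamma=d-1$ gives $\int_E|u_N|^2\le CN^{-\beta}$. So by \eqref{dense}, every $L^2$ limit point of $u_N$ lies in $\cF_\beta(D_{f_r})$. Hence $\liminf\lambda_1^\beta(\Omega_N)\ge\lambda^\beta(f_r)$. Fix $N$ so that \eqref{gap} holds with $\lambda_1^\beta(\Omega_N)$ on the left.

Now put
\[
f^k(x')=f(x')+(r-|x'|)^+\big(1-k\dist(Nx_1,\mathbb Z)\big)^+.
\]
The domains $D_{f^k}$ increase to $\Omega_N$, so $\lambda^\beta(f^k)\ge\lambda_1^\beta(\Omega_N)$ and $\lambda^1(f^k)\to\lambda_1^1(\Omega_N)$. Hyperplanes are $1$-polar, so $\lambda_1^1(\Omega_N)=\lambda^1(f)$. Thus $f^k\notin E_n$ for large $k$, while $\|f^k-f\|_\infty\le r$.
\end{proof}

\section{Proof of Theorems \ref{thm5} and \ref{thm6}}

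\begin{proof}[Proof of Theorem \ref{thm5}]
The space $\cF_{\alpha-}$ is closed in $H^{\alpha/2}$, contains $\cF_\alpha$, and is compactly embedded in $L^2(D)$. Let $\lambda_i^{\alpha-}$ be the min-max values of $\cE_\alpha$ on it. By \eqref{jensen}, $[\lambda_i^\beta]^{1/\beta}$ is nondecreasing, and for $\beta<\alpha$ it is at most $[\lambda_i^{\alpha-}]^{1/\alpha}$. So $\ell=\lim_{\beta\uparrow\alpha}\lambda_i^\beta$ exists and $\ell\le\lambda_i^{\alpha-}$.

Let $\beta_k\uparrow\alpha$, and take orthonormal eigenfunctions for the first $i$ eigenvalues of $H_{\beta_k}$. For each $\beta<\alpha$ they are eventually bounded in $\cF_\beta$. Along a subsequence they converge in $L^2$ to orthonormal functions $u_1,\dots,u_i$, which lie in every such $\cF_\beta$. Fatou's lemma gives $\cE_\alpha(u)\le\ell\|u\|_2^2$ on their span. Hence this span lies in $\cF_{\alpha-}$, and $\lambda_i^{\alpha-}\le\ell$. This proves the first assertion.

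The eigenvalues are right continuous \cite{DM}, so (iii) implies (ii). Clearly (ii) implies (i). Assume (i). Then $\varphi=\varphi_1^\alpha$ minimizes the Rayleigh quotient on $\cF_{\alpha-}$, and so
\[
\cE_\alpha(\varphi,v)=\lambda_1^\alpha\langle\varphi,v\rangle,\qquad v\in\cF_{\alpha-}.
\]
The real functions in $\cF_{\alpha-}$ form a lattice. So it suffices to show that each nonnegative $u\in\cF_{\alpha-}$ lies in $\cF_\alpha$.

Put $u_k=\min\{u,k\varphi\}$ and $w=u-k\varphi$. Since $0\le u_k\le k\varphi$, the description of $\cF_\alpha$ by quasi continuous versions shows that $u_k\in\cF_\alpha$. We have $u=u_k+w^+$ and $u_k=k\varphi-w^-$. Because $\cE_\alpha(w^-,w^+)\le0$,
\[
\cE_\alpha(u_k,w^+)=k\lambda_1^\alpha\langle\varphi,w^+\rangle-\cE_\alpha(w^-,w^+)\ge0.
\]
Therefore $\cE_\alpha(u_k)\le\cE_\alpha(u)$. Since $\varphi>0$ in $D$, we have $u_k\to u$ in $L^2$. So $u_k\to u$ weakly in $H^{\alpha/2}$, and $u\in\cF_\alpha$. This proves (iii).

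The last assertion follows from \eqref{dense}.
\end{proof}

\begin{lemma}\label{cantor}
Let $d\ge2$ and $a\in(0,2]$. There is a totally disconnected compact set $K\subset\bR^d$ that is $\beta$-polar for all $\beta<a$ but is not $a$-polar. If $a<2$, then for every $\gamma\in(0,d-a)$, all $p\in K$ and all small $r$, the set $K\cap\ovl B(p,r)$ carries a probability measure satisfying \eqref{thick}, with $A$ independent of $p$ and $r$.
\end{lemma}

\begin{proof}
Put $\ell_k=(k^22^{-dk})^{1/(d-a)}$ if $a<d$, and $\ell_k=e^{-k^2}$ if $a=d=2$. The limit of $\ell_{k+1}/\ell_k$ is less than $1/2$. Start with a cube of side $\ell_{k_0}$, where $k_0$ is large. Repeatedly replace each cube of side $\ell_k$ by its $2^d$ corner cubes of side $\ell_{k+1}$. Let $K$ be the resulting Cantor set, and $\mu$ its natural probability measure. Then $\mu(B(y,\ell_k))\le C2^{-dk}$.

For $\beta<a$ we have $2^{dk}\ell_k^{d-\beta}\to0$, so $K$ is $\beta$-polar. The energy of $\mu$ of order $a$ is controlled by $\sum2^{-dk}\ell_{k+1}^{a-d}$, or by $\sum4^{-k}\log(1/\ell_{k+1})$ if $a=d$. These sums converge, so $K$ is not $a$-polar.

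Finally, let $a<2$ and $\gamma<d-a$. Then $2^{-d}\le(\ell_{k+1}/\ell_k)^\gamma$ for large $k$. Given $p$ and $r$, take the largest cube of the construction that contains $p$ and has diameter less than $r$. Its side $\ell_k$ is comparable to $r$. For $j\ge k$, the normalized restriction of $\mu$ to this cube gives a ball of radius $\ell_j$ mass at most $C2^{-d(j-k)}\le C(\ell_j/\ell_k)^\gamma$. Since $\ell_j/\ell_{j+1}$ is bounded, \eqref{thick} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
The monotone function $[\lambda_1^\alpha]^{1/\alpha}$ has at most countably many discontinuities, which proves necessity.

Conversely, let $B=B(0,1)$. If $S$ is empty, take $D=B$. Otherwise list $S$ as $a_1,a_2,\dots$. Let $K_n\subset B(2^{-n}e_1,2^{-n-2})$ be a scaled copy of the set from Lemma \ref{cantor} with $a=a_n$. Put
\[
D=B\setminus\Big(\{0\}\cup\bigcup_nK_n\Big).
\]
The removed set is compact and totally disconnected. Since $d\ge2$, it follows that $D$ is a domain, and so is each $B\setminus K_n$.

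Let $\alpha=a_n$. Choose $\chi\in C_c^\infty(B(2^{-n}e_1,2^{-n-2}))$ equal to $1$ near $K_n$. Then $\chi\in\cF_\beta(D)$ for all $\beta<\alpha$, but $\chi\notin\cF_\alpha(D)$. By Theorem \ref{thm5}, the first eigenvalue is discontinuous at $\alpha$.

Now let $\alpha\in(0,2]\setminus S$. We claim that for each $n$,
\begin{equation}\label{stab}
\cF_{\alpha-}(B\setminus K_n)=\cF_\alpha(B\setminus K_n).
\end{equation}
If $\alpha<a_n$, then $K_n$ is $\alpha$-polar, and \eqref{stab} follows from \eqref{dense} for $B$. If $\alpha>a_n$, the complement of $B\setminus K_n$ is $\gamma$-thick for some $\gamma>d-\alpha$. Then \eqref{stab} follows from Theorems \ref{thm2}(ii) and \ref{thm5}.

Let $u\in\cF_{\alpha-}(D)$. By \eqref{stab}, its quasi continuous version vanishes on each $B^c\cup K_n$ outside an $\alpha$-polar set. The origin is $\alpha$-polar, and so is a countable union of $\alpha$-polar sets. Hence $u\in\cF_\alpha(D)$. By Theorem \ref{thm5}, all the eigenvalues are continuous at $\alpha$.
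\end{proof}

\end{document}
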